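\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\dtv}{\mathrm{d}_{\textsc{tv}}}
\newcommand{\tmix}{\mathrm{t}_{\textsc{mix}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sw}{\leftrightarrow}

\begin{document}

\title{Limit profile and universality of cutoff\\ for the non reversible SSEP with reservoirs}
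\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Symmetric Simple Exclusion Process (SSEP) driven by reservoirs of unequal densities. On the segment, we find the limit profile of the total variation distance for all densities $p,q\in[0,1]$ that make the process irreducible. This reduces the $O(1)$ error in Tran's estimate of the mixing time to $o(1)$, and proves his conjecture for $p=1$, $q=0$. On arbitrary networks whose reservoir densities stay away from $0$ and $1$, we show that cutoff is equivalent to the product condition, which Salez had proved in the reversible case. We also show that the equivalence is false without a restriction on the densities. The proofs combine the strong Rayleigh property with stochastic localization and with the entropy method.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model}
An exclusion process in contact with reservoirs of different densities carries a current, and its invariant law is in general neither reversible nor a product measure. We ask how fast this law is reached.

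A \emph{network} consists of a finite set $V$, symmetric conductances $c(x,y)\ge0$ that define a connected graph, reservoir rates $\kappa(x)\ge0$ that are not all zero, and a density $\rho(x)\in[0,1]$ at each site where $\kappa(x)>0$. The SSEP $(\eta_t)_{t\ge0}$ is the Markov process on $\{0,1\}^V$ with generator
\[
L\psi(\eta)=\sum_{\{x,y\}}c(x,y)\big[\psi(\eta^{x\sw y})-\psi(\eta)\big]
+\sum_x\kappa(x)\big[\rho(x)\psi(\eta^{x,1})+(1-\rho(x))\psi(\eta^{x,0})-\psi(\eta)\big].
\]
Here $\eta^{x\sw y}$ is $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^{x,i}$ is $\eta$ with the value at $x$ set to $i$. The process is irreducible unless the densities are all $0$ or all $1$. \emph{The segment} is the network $V=[N]=\{1,\dots,N\}$ with $c(x,x+1)=N^2$ and with two reservoirs of rate $N^2$, of density $p$ at site $1$ and $q$ at site $N$.

Let $\mu^\eta_t$ be the law of $\eta_t$ when $\eta_0=\eta$, let $\mu_\infty$ be the invariant law, and let $m(x)=\mu_\infty(\eta(x)=1)$. We set
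\[
d(t)=\max_\eta\dtv(\mu^\eta_t,\mu_\infty),\qquad \tmix(\epsilon)=\inf\{t\ge0:d(t)\le\epsilon\},\qquad \tmix=\tmix(1/4).
\]
A single particle performs a killed random walk, whose generator is the symmetric matrix
\[
\Delta f(x)=\sum_yc(x,y)(f(y)-f(x))-\kappa(x)f(x).
\]
We write $P_t=e^{t\Delta}$, we call $z_t=P_t\one$ the survival probability, and we denote by $\lambda>0$ the smallest eigenvalue of $-\Delta$. The number $\lambda$ is also the spectral gap of $L$, by \cite{Salez,SS}.

\paragraph{Cutoff phenomenon.} A sequence of processes has \emph{cutoff} if $\tmix(\epsilon)/\tmix\to1$ for every $\epsilon\in(0,1)$; see \cite{LP}. The \emph{product condition} $\lambda\tmix\to\infty$ is necessary for cutoff, and a basic question is to find the classes of chains for which it is sufficient. When cutoff holds, one further asks for the \emph{limit profile}, that is, the limit of $d(t)$ inside the window where it drops from $1$ to $0$.

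\paragraph{Previous works.} Without reservoirs, Lacoin \cite{Lacoin} found the profile on the circle. Chen \cite{Chen26} recently did so on tori of higher dimension, and Hermon, Kozma and Salez \cite{HKS} proved cutoff under a general heat kernel condition.

On the segment with reservoirs, Gantert, Nestoridi and Schmid \cite{GNS} proved pre-cutoff. For $p=q$, Gon\c calves, Jara, Marinho and Menezes \cite{GJMM} obtained a Gaussian profile from smooth initial densities. The closest work to ours is that of Tran \cite{Tran}, who proved that $\tmix(\epsilon)=\frac{\log N}{2\pi^2}+O_{p,q,\epsilon}(1)$ for $p,q\in(0,1)$. More precisely, under the normalization $q\le\min\{p,1-p\}$, which costs no generality, his Theorem 2 gives
\begin{equation}\label{eq:tran}
-C_\epsilon\le\tmix(\epsilon)-\frac1{\pi^2}\log\frac{N}{\sqrt{Np}\vee1}\le C_\epsilon+C\log\frac1{1-p}.
\end{equation}
The upper bound is void at $p=1$, and he conjectured that cutoff at time $\frac{\log N}{2\pi^2}$ persists for $p=1$, $q=0$.

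On general networks, Salez \cite{Salez} proved that the product condition is equivalent to cutoff when all reservoirs have the same density. For unequal densities, Schulman and Sinclair \cite{SS} determined $\tmix$ up to factors of $\log|V|$ and left cutoff open. Cutoff and a profile on graphs that approximate a metric measure space were announced in the preprints \cite{CJM,Chen21}. To our knowledge these were withdrawn, and we use nothing from them.

\paragraph{Our contribution.} We determine the limit profile on the segment for the whole range of densities and for every initial configuration. We then extend Salez's theorem to unequal densities, and show that the hypothesis we need on the densities cannot be dropped. The main new tool is a bound on the information carried by a noisy copy of a strongly Rayleigh vector, in terms of covariances alone (Proposition \ref{prop:info}). We do not identify the profile on networks other than the segment.

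\subsection{Results}
On the segment, $m(x)=\bar m(\frac x{N+1})$ with $\bar m(u)=p+(q-p)u$. Put $\chi=\bar m(1-\bar m)$ and $G(u,u')=u\wedge u'-uu'$. For $0<p+q<2$, let $g$ be the unique bounded solution on $(0,1)$ of
\begin{equation}\label{eq:g}
\chi(u)g(u)-(p-q)^2\int_0^1G(u,u')g(u')\,du'=\sin(\pi u),
\quad\text{and let}\quad J=\int_0^1g(u)\sin(\pi u)\,du.
\end{equation}
We check in Lemma \ref{lem:J} that $g$ is well defined and that $J>0$. Finally, put
\[
\varphi(x)=\sin\frac{\pi x}{N+1},\qquad
\alpha(\eta)=\frac2{N+1}\sum_{x=1}^N(\eta(x)-m(x))\varphi(x),\qquad
\cG(r)=\operatorname{erf}\Big(\frac r{\sqrt8}\Big),
\]
so that $\cG(r)=\dtv(\cN(r,1),\cN(0,1))$ for $r\ge0$.

\begin{theorem}[Main theorem]\label{thm:main}
Consider the segment, with $p,q\in[0,1]$ and $(p,q)\notin\{(0,0),(1,1)\}$. As $N\to\infty$, at time $t=\frac{\log N}{2\pi^2}+s$,
\begin{equation}\label{eq:main}
\dtv(\mu^\eta_t,\mu_\infty)=\cG\big(|\alpha(\eta)|\sqrt J\,e^{-\pi^2s}\big)+o(1).
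\end{equation}
The error is uniform in $\eta$, in $s$ bounded, and in $(p,q)$ with $p+q$ bounded away from $0$ and $2$. Consequently, with $A=\frac2\pi(1+|p+q-1|)\sqrt J$,
\[
d\Big(\frac{\log N}{2\pi^2}+s\Big)\to\cG\big(Ae^{-\pi^2s}\big),\qquad
\tmix(\epsilon)=\frac{\log N}{2\pi^2}+\frac1{\pi^2}\log\frac{A}{\cG^{-1}(\epsilon)}+o(1).
\]
\end{theorem}

The case $p=1$, $q=0$ contains Tran's conjecture. If $p=q$, then $J=1/(2p(1-p))$. If $p\ne q$, then $J$ depends on the long range correlations of $\mu_\infty$, and $g$, which gives the best linear test, is not a multiple of $\sin(\pi u)$. The uniformity in $(p,q)$ removes the last term of \eqref{eq:tran}.

\begin{corollary}\label{cor:uniform}
For all $N$ and all $p,q\in[0,1]$ with $q\le\min\{p,1-p\}$,
\[
\tmix(\epsilon)=\frac1{\pi^2}\log\frac{N}{\sqrt{Np}\vee1}+O_\epsilon(1).
\]
\end{corollary}

We turn to general networks. Write $\|\cdot\|$ for the Euclidean norm and let $t^*=\inf\{t\ge0:\|z_t\|\le1\}$. This time does not depend on the densities.

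\begin{theorem}[Non asymptotic estimates on any network]\label{thm:network}
Suppose that all reservoir densities lie in $[\delta,1-\delta]$, where $0<\delta\le1/4$. Then, for all $t>0$,
\begin{equation}\label{eq:network}
1-\frac8{\|z_t\|^2}\le d(t)\le3\delta^{-4}\|z_t\|.
\end{equation}
Consequently, for all $\epsilon\in(0,1)$,
\begin{equation}\label{eq:window}
t^*-\frac1{2\lambda}\log\frac8{1-\epsilon}\le\tmix(\epsilon)\le t^*+\frac1\lambda\log\frac3{\delta^4\epsilon}.
\end{equation}
\end{theorem}

\begin{corollary}[Characterization of cutoff]\label{cor:cutoff}
A sequence of networks as in Theorem \ref{thm:network} has cutoff as soon as
\begin{equation}\label{eq:criterion}
\frac{\lambda\tmix}{\log(1/\delta)}\to\infty.
\end{equation}
If $\delta$ is fixed, cutoff is equivalent to the product condition, and the window is $O(1/\lambda)$.
\end{corollary}

For example, take the box $[N]^k$ with conductances $N^2$, and let $\kappa(x)$ be $N^2$ times the number of neighbors of $x$ outside the box. Then $z_t$ is a tensor power of its one-dimensional version. Hence $\tmix(\epsilon)=\frac{\log N}{2\pi^2}+O_{\delta,\epsilon}(1)$ in every dimension $k$, for any boundary densities in $[\delta,1-\delta]$.

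In view of Theorem \ref{thm:main}, one may expect the product condition to suffice for all densities in $[0,1]$. It does not, and in \eqref{eq:criterion} the ratio must tend to infinity: no constant lower bound is enough.

\begin{theorem}[Sharpness of the criterion]\label{thm:sharp}
For every $M\ge5$ there is a sequence of networks, indexed by $k$, with reservoir densities $\delta=4^{-k}$ and $1/2$, that has no cutoff although $\lambda\ge1/6$ and $\tmix\ge(M-1)k$ for large $k$. The same is true with densities $0$ and $1/2$.
\end{theorem}

\paragraph{Structure of the proofs.} Section \ref{sec:prelim} gathers facts on negative dependence and on the correlations of the segment. The two halves of Theorem \ref{thm:network} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:profile}, which does not use them, proves Theorem \ref{thm:main}. Section \ref{sec:example} proves Theorem \ref{thm:sharp}.

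\section{Preliminary}\label{sec:prelim}
\subsection{Negative dependence property}
\begin{definition}[Strong Rayleigh property]
A random vector $Z\in\{0,1\}^n$, or its law, is strongly Rayleigh (SR) if the polynomial $F(w)=\E[\prod_iw_i^{Z_i}]$ does not vanish when all the $w_i$ have positive imaginary part.
\end{definition}

\begin{proposition}[Borcea, Br\"and\'en and Liggett \cite{BBL}]\label{prop:BBL}
The class of SR laws contains the product measures. It is closed under products, marginals, weak limits, conditioning on some coordinates or on the total sum, tilting by $e^{h\cdot Z}$ with $h\in\R^n$, and symmetric exclusion dynamics. If $Z$ is SR with law $\mu$, then:
\begin{enumerate}
\item[(i)] $\partial_iF\,\partial_jF\ge F\,\partial_i\partial_jF$ on $\R^n$ for $i\ne j$. In particular, $\Cov(Z_i,Z_j)\le0$.
\item[(ii)] $\mu(\xi\vee\xi')\mu(\xi\wedge\xi')\le\mu(\xi)\mu(\xi')$ for all $\xi,\xi'$.
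\item[(iii)] $\sum_iZ_i$ is distributed as a sum of $n$ independent Bernoulli variables.
\item[(iv)] $Z$ is a marginal of an SR vector in $\{0,1\}^{2n}$ whose sum is constant.
\end{enumerate}
\end{proposition}

\begin{lemma}[Consequences for correlations]\label{lem:SR}
Let $Z$ be SR, with covariance matrix $\Gamma$, and let $\bar Z=Z-\E Z$.
\begin{enumerate}
\item[(a)] $\sum_{j\ne i}|\Gamma_{ij}|\le\Gamma_{ii}$ for all $i$.
\item[(b)] $F(w)\ne0$ when all the $w_i$ have positive real part.
\item[(c)] $\E[\bar Z_i\bar Z_j\bar Z_k]^2\le4|\Gamma_{ij}\Gamma_{ik}\Gamma_{jk}|$ for distinct $i,j,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the extension in (iv). The covariances of $Z_i$ with its $2n$ coordinates sum to zero, and only $\Gamma_{ii}$ can be positive. This gives (a). Its generating polynomial is homogeneous, so we may multiply all the variables by $\sqrt{-1}$. This gives (b).

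For (c), evaluate (i) at a point whose coordinates are all $1$ except the $k$-th. We get
\[
\E[Z_iW]\,\E[Z_jW]\ge\E[W]\,\E[Z_iZ_jW]\qquad\text{for }W=1+bZ_k,\ b\in\R.
\]
By homogeneity and continuity, this holds for every affine function $W$ of $Z_k$. It is unchanged when $Z_i$ and $Z_j$ are centered. The choice $W=1+b\bar Z_k$ gives $\Gamma_{ik}\Gamma_{jk}b^2-\E[\bar Z_i\bar Z_j\bar Z_k]\,b-\Gamma_{ij}\ge0$ for all real $b$, so the discriminant is nonpositive.
\end{proof}

Parts (a) and (b) are standard. The discriminant in (c) is Cayley's hyperdeterminant; see \cite{AV} for its link with (i). The next fact is also known \cite{Wagner}. We recall its proof.

\begin{lemma}[Reservoirs preserve the SR property]\label{lem:preserve}
If $(Y,\eta_0)$ is SR, where $Y$ is any additional vector independent of the dynamics, then so is $(Y,\eta_t)$. In particular, $\mu^\eta_t$ and $\mu_\infty$ are SR.
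\end{lemma}
\begin{proof}
By Trotter's formula and Proposition \ref{prop:BBL}, it is enough to treat one reservoir acting alone, at a site $x$. Put $a=e^{-\kappa(x)t}$ and $b=(1-a)(\rho(x)w_x+1-\rho(x))$. The evolution replaces $w_x$ by $(aw_x+b)/(a+b)$ in $F$ and multiplies the result by $a+b$. The substitution is a real M\"obius map of determinant $a>0$, so it preserves the upper half-plane.
\end{proof}

\subsection{Framework and some definitions}\label{sec:framework}
We use the usual graphical construction. Each site $x$ holds a token, of initial value $\eta_0(x)$. The tokens at $x$ and $y$ are exchanged at rate $c(x,y)$. At rate $\kappa(x)$, the token at $x$ is replaced by a new one, with an independent $\Ber(\rho(x))$ value. Followed forward or backward in time, a token performs the walk generated by $\Delta$. Thus $z_t(x)$ is the probability that $x$ holds an initial token at time $t$, and
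\begin{equation}\label{eq:mean}
\E_\eta[\eta_t]-m=P_t(\eta-m),\qquad d(t)\le\sum_xz_t(x),\qquad\|z_{t+s}\|\le e^{-\lambda s}\|z_t\|.
\end{equation}
We write $|\eta|=\sum_x\eta(x)$. We denote relative entropy by $H(\cdot\,|\,\cdot)$, and $\Ent_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$.

\subsection{Some elementary estimates}\label{sec:estimates}
This subsection and Section \ref{sec:profile} concern the segment, with $N$ large and $a\le p+q\le2-a$ for a fixed $a>0$. The constants $c,C>0$ depend only on $a$. Let $v=m(1-m)$. The function $\chi$ is concave and $\chi(1/2)\ge a/4$, and an expansion of $\chi$ gives
\begin{equation}\label{eq:chi}
\chi(u)\ge c\sin(\pi u),\qquad\chi(u)\ge(p-q)^2u(1-u).
\end{equation}
In particular, $v\ge c\varphi$ and $\sum_x1/v(x)\le CN\log N$.

Fix the initial configuration $\eta$. Put $D_t=P_t(\eta-m)$ and $\Gamma_t(x,y)=\Cov(\eta_t(x),\eta_t(y))$. The eigenfunctions of $-\Delta$ are $\sin\frac{\pi lx}{N+1}$, with eigenvalues $\lambda_l=4N^2\sin^2\frac{\pi l}{2(N+1)}\ge l^2$. We have $\lambda=\pi^2+O(1/N)$ and $\lambda_2\to4\pi^2$. Since $|\sin l\theta|\le l|\sin\theta|$, the spectral expansion gives, for $t\ge1$,
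\begin{equation}\label{eq:heat}
\begin{gathered}
P_t(x,y)\le\frac CNe^{-\lambda t}\varphi(x),\qquad N|D_t(x+1)-D_t(x)|\le Ce^{-\lambda t},\\
D_t(x)=e^{-\lambda t}\big(\alpha(\eta)+O(e^{-t})\big)\varphi(x).
\end{gathered}
\end{equation}

\begin{lemma}[Two-point function]\label{lem:cov}
For $x\ne y$, we have $\Gamma_\infty(x,y)=-\frac{(p-q)^2}NG(\frac x{N+1},\frac y{N+1})$. Moreover, for $t\ge2$,
\[
|\Gamma_\infty(x,y)|\le\frac{\varphi(x)}N,\qquad
\sum_{y\ne x}|\Gamma_\infty(x,y)|\le\frac{v(x)}2,\qquad
|\Gamma_t(x,y)-\Gamma_\infty(x,y)|\le Ce^{-\lambda t/2}\,\frac{\varphi(x)+\varphi(y)}N.
\]
\end{lemma}
\begin{proof}
Let $\Delta_2$ generate two exclusion particles, killed as soon as one of them is. Let $e(x,y)$ be the indicator of $|x-y|=1$, and let $u_t=m+D_t$. Applying $L$ to $\eta(x)\eta(y)$ gives, for $x\ne y$,
\[
\partial_t\Gamma_t=\Delta_2\Gamma_t-N^2(u_t(x)-u_t(y))^2\,e.
\]
The function $G_N(x,y)=\frac1NG(\frac x{N+1},\frac y{N+1})$ satisfies $-\Delta_2G_N=\frac{N^2}{(N+1)^2}e$. This proves the formula for $\Gamma_\infty$, which is due to Spohn \cite{Spohn}. With $u=\frac x{N+1}$, we have $G_N(x,y)\le u(1-u)/N$ and $\sum_{y\ne x}G_N(x,y)=\frac{N-1}{2N}u(1-u)$. The first two bounds follow, using \eqref{eq:chi}.

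For the third, apply Duhamel's formula to $\Gamma_t-\Gamma_\infty$ on $[t/2,t]$. By \eqref{eq:heat}, the source term is at most $Ce^{-\lambda t/2}e$ in absolute value, so it contributes at most $Ce^{-\lambda t/2}G_N$. Negative correlation for the SSEP with densities $0$, started from $\{x,y\}$, gives
\[
e^{t\Delta_2/2}(\{x,y\},\{x',y'\})\le\prod_{w\in\{x',y'\}}\big(P_{t/2}(x,w)+P_{t/2}(y,w)\big)\le\frac C{N^2}e^{-\lambda t}(\varphi(x)+\varphi(y))^2.
\]
The off-diagonal entries of $|\Gamma_{t/2}-\Gamma_\infty|$ sum to at most $N$, by Lemma \ref{lem:SR}(a). So the initial term also obeys the claimed bound.
\end{proof}

\section{The upper bound}\label{sec:upper}
Salez \cite{Salez} compares $\mu^\eta_t$ with a product measure, and Tran \cite{Tran} does so after revealing part of the dynamics. We instead estimate how much $\eta_t$ tells about a random initial configuration. In this section $n=|V|$ and $t>0$. For $u\in[-1,1]$, let $\mu^{(u)}$ be the law of $\eta_t$ when $\eta_0\sim\Ber(\frac{1+u}2)^{\otimes V}$. When $\eta_0$ is uniform,
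\begin{equation}\label{eq:ratio}
\frac{\mu^{(u)}(\eta_t)}{\mu^{(0)}(\eta_t)}=\E\big[(1+u)^{|\eta_0|}(1-u)^{n-|\eta_0|}\,\big|\,\eta_t\big].
\end{equation}
The derivative at $u=0$ is $\E[2|\eta_0|-n\,|\,\eta_t]$. Its variance $I$ is the Fisher information of the family $(\mu^{(u)})$ at $u=0$. We need two statements.

\begin{lemma}[From information to total variation]\label{lem:fisher}
If the SSEP is irreducible, then $d(t)\le\sqrt{8I}$.
\end{lemma}

\begin{proposition}[Information in a noisy SR vector]\label{prop:info}
Let $(Y,\xi)\in\{0,1\}^U\times\{0,1\}^V$ be SR, and let $S=\sum_{i\in U}Y_i$. Let $\tilde\xi$ be obtained by flipping each coordinate of $\xi$ independently with probability $\delta\in(0,1/2)$. Then
\[
\Var\big(\E[S\,|\,\tilde\xi]\big)\le\delta^{-8}\sum_{x\in V}\Cov(S,\xi_x)^2.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in \eqref{eq:network}]
Let $(\xi_t)$ be the SSEP on the same network with densities $\rho'=(\rho-\delta)/(1-2\delta)\in[0,1]$, and let $\tilde\xi_t$ be its noisy copy. Distinct sites hold distinct tokens. So flipping the coordinates of $\xi_t$ has the same effect, in law, as flipping the value of each token when it is created. This turns $\rho'$ into $\rho$. Therefore, if $\xi_0\sim\Ber(\frac{1+u}2)^{\otimes V}$, then $\tilde\xi_t\sim\mu^{((1-2\delta)u)}$. Now take $\xi_0$ uniform. Differentiating in $u$ as in \eqref{eq:ratio} yields
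\[
\Var\big(\E[2|\xi_0|-n\,|\,\tilde\xi_t]\big)=(1-2\delta)^2I.
\]
The pair $(\one-\xi_0,\xi_0)$ has generating polynomial $\prod_x\frac{w'_x+w_x}2$, so it is SR. By Lemma \ref{lem:preserve}, so is $(\one-\xi_0,\xi_t)$. For $S=n-|\xi_0|$, \eqref{eq:mean} gives $\Cov(S,\xi_t(x))=-z_t(x)/4$. Proposition \ref{prop:info} then shows that $(1-2\delta)^2I\le\delta^{-8}\|z_t\|^2/4$. Since $\delta\le1/4$, we get $I\le\delta^{-8}\|z_t\|^2$, and Lemma \ref{lem:fisher} concludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fisher}]
Take $\eta_0$ uniform. As above, $(\one-\eta_0,\eta_t)$ is SR. By Proposition \ref{prop:BBL}(ii), for every $\eta$ the ratio $\mu_t^\eta/\mu_t^\zero$ is a nondecreasing function of the configuration. So the set $B=\{\mu_t^\eta>\mu_t^\zero\}$ is increasing. The graphical construction is monotone, hence
\[
\dtv(\mu^\eta_t,\mu^\zero_t)=\mu^\eta_t(B)-\mu^\zero_t(B)\le\mu^\one_t(B)-\mu^\zero_t(B)\le\dtv(\mu^\one_t,\mu^\zero_t).
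\]
Since $\mu_\infty$ is a mixture of the laws $\mu^\eta_t$, it follows that $d(t)\le2\dtv(\mu^{(1)},\mu^{(-1)})$.

Given $\eta_t$, the vector $\one-\eta_0$ is still SR. By Proposition \ref{prop:BBL}(iii), $|\eta_0|$ is then distributed as a sum of $n$ independent Bernoulli variables. Write their parameters as $(1+a_j)/2$, with $a_j=a_j(\eta_t)\in[-1,1]$. The right side of \eqref{eq:ratio} equals $\prod_j(1+ua_j)$. The variable $2|\eta_0|-n$ has variance $n$ and conditional variance $\sum_j(1-a_j^2)$, so $I=\E\sum_ja_j^2$. Therefore
\[
\beta:=\sum_\eta\sqrt{\mu^{(1)}(\eta)\mu^{(-1)}(\eta)}=\E\prod_j\sqrt{1-a_j^2}\ge1-\E\sum_ja_j^2=1-I.
\]
By the Cauchy--Schwarz inequality, $\dtv(\mu^{(1)},\mu^{(-1)})^2\le1-\beta^2\le2I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:info}]
We use Eldan's stochastic localization \cite{Eldan}, in the filtering form of \cite{EM}. Let $O_r=r\xi+B_r$, where $B$ is an independent standard Brownian motion in $\R^V$. Write $\E_r$ and $\Cov_r$ for moments conditional on $(O_{r'})_{r'\le r}$. Since $\xi_x^2=\xi_x$, the conditional law of $(Y,\xi)$ is the original law tilted by $\exp((O_r-\frac r2\one)\cdot\xi)$. It is therefore SR. The process $W_r=O_r-\int_0^r\E_{r'}[\xi]\,dr'$ is a Brownian motion, and for any function $\psi$ of $(Y,\xi)$,
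\begin{equation}\label{eq:filter}
d\,\E_r[\psi]=\sum_y\Cov_r(\psi,\xi_y)\,dW_r(y).
\end{equation}
Let bars denote centering under $\E_r$. Dropping the index $r$, set
\[
D_x=\Cov_r(S,\xi_x),\qquad\Gamma_{xy}=\Cov_r(\xi_x,\xi_y),\qquad T_{xy}=\E_r[\bar S\bar\xi_x\bar\xi_y].
\]
By \eqref{eq:filter} and It\^o's formula, $dD=T\,dW-\Gamma D\,dr$. As $\Gamma$ is positive semidefinite,
\[
\frac d{dr}\E\|D\|^2\le\E\sum_{x,y}T_{xy}^2.
\]

We claim that $\sum_{x,y}T_{xy}^2\le\|D\|^2$. The covariances $\Cov_r(Y_i,\xi_x)$ are nonpositive and sum to $D_x$. So for $x\ne y$, Lemma \ref{lem:SR}(c) and the Cauchy--Schwarz inequality give
\[
|T_{xy}|\le2\sqrt{|\Gamma_{xy}|}\sum_{i\in U}\sqrt{\Cov_r(Y_i,\xi_x)\Cov_r(Y_i,\xi_y)}\le2\sqrt{|\Gamma_{xy}|D_xD_y}.
\]
On the diagonal, $T_{xx}=(1-2\E_r\xi_x)D_x$, that is, $T_{xx}^2=(1-4\Gamma_{xx})D_x^2$. By Lemma \ref{lem:SR}(a),
\[
\sum_{x,y}T_{xy}^2\le\sum_x(1-4\Gamma_{xx})D_x^2+2\sum_{x\ne y}|\Gamma_{xy}|(D_x^2+D_y^2)\le\|D\|^2,
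\]
as claimed. By Gr\"onwall's lemma and \eqref{eq:filter},
\[
\Var(\E_rS)=\int_0^r\E\|D\|^2\,dr'\le e^r\sum_x\Cov(S,\xi_x)^2.
\]
Choose $r$ such that $\P(B_r(x)>r/2)=\delta$. The Gaussian tail bound gives $\delta\le e^{-r/8}$. The indicators of the events $\{O_r(x)>r/2\}$ have the same joint law with $(Y,\xi)$ as $\tilde\xi$. Hence $\Var(\E[S\,|\,\tilde\xi])\le\Var(\E_rS)$, and the result follows.
\end{proof}

\section{The lower bound}\label{sec:lower}
The argument is the second moment method, as in \cite{Salez}. It needs no assumption on the densities.

\begin{proof}[End of the proof of Theorem \ref{thm:network}]
Consider the statistic $Z(\eta)=\sum_xz_t(x)\eta(x)$. By negative correlation, its variance is at most $\|z_t\|^2/4$ under each of $\mu^\one_t$, $\mu^\zero_t$ and $\mu_\infty$. By \eqref{eq:mean}, its means under the first two laws differ by $\|z_t\|^2$. So one of them is at distance at least $\|z_t\|^2/2$ from the mean under $\mu_\infty$. Chebyshev's inequality at the midpoint gives $d(t)\ge1-8/\|z_t\|^2$. Finally, \eqref{eq:window} follows from \eqref{eq:network}, from $\|z_{t^*}\|=1$, and from the last inequality in \eqref{eq:mean}.
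\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
By \eqref{eq:window}, $\tmix(\epsilon)=\tmix+O_\epsilon(\lambda^{-1}\log(1/\delta))$, so \eqref{eq:criterion} implies cutoff. Conversely, let $\Delta h=-\lambda h$ with $h\ne0$, and put $\psi(\eta)=h\cdot(\eta-m)$. Then $\E_\eta\psi(\eta_t)=e^{-\lambda t}\psi(\eta)$ and $\mu_\infty(\psi)=0$. Taking $\eta$ that maximizes $|\psi|$ gives $2d(t)\ge e^{-\lambda t}$. Thus $\lambda\tmix(\epsilon)\ge\log\frac1{2\epsilon}$ for all $\epsilon$, and cutoff forces $\lambda\tmix\to\infty$.
\end{proof}

\section{The limit profile}\label{sec:profile}
We return to the setting of Subsection \ref{sec:estimates} and write $\mu_t=\mu^\eta_t$. We cut the segment into polylogarithmically many blocks. The entropy method shows that the numbers of particles in the blocks carry almost all of the total variation distance. The SR property then shows that these numbers are Gaussian in total variation.

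Let $\nu=\bigotimes_x\Ber(m(x))$. For a law $\mu$ with density $f=\mu/\nu$, define
\[
\cD(\mu)=N^2\sum_{x=1}^{N-1}\sum_\xi\nu(\xi)\Big(\sqrt{f(\xi^{x\sw x+1})}-\sqrt{f(\xi)}\Big)^2.
\]
For $K\le\sqrt N$, split $[N]$ into intervals $B_1,\dots,B_K$ whose lengths differ by at most one. Let $\bn=(\bn_1,\dots,\bn_K)$ be the numbers of particles in these blocks. Write $\hat\mu$ for the law of $\bn$ under $\mu$, and $\tilde\mu=\sum_n\hat\mu(n)\,\nu(\cdot\,|\,\bn=n)$. Then
\begin{equation}\label{eq:chain}
H(\mu|\nu)=H(\hat\mu|\hat\nu)+H(\mu|\tilde\mu).
\end{equation}
Let $\Sigma_t$ be the covariance matrix of $\bn$ under $\mu_t$. By Lemma \ref{lem:cov} and \eqref{eq:chi},
\begin{equation}\label{eq:Sigma}
V_k:=\sum_{x\in B_k}v(x)\ge\frac{cN}{K^2},\qquad\Sigma_\infty\succeq\tfrac12\operatorname{diag}(V_k).
\end{equation}
The proof of Theorem \ref{thm:main} rests on five statements.

\begin{lemma}[Entropy production]\label{lem:production}
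For $t\ge2$,
\[
\frac d{dt}H(\mu_t|\nu)\le-\cD(\mu_t)+C\log N+CNe^{-2\lambda t}.
\]
Moreover, $\cD(\mu_\infty)\le C\log N$.
\end{lemma}

\begin{proposition}[Entropy inside the blocks]\label{prop:LSI}
For every law $\mu$, we have $H(\mu|\tilde\mu)\le CK^{-2}(\log N)^2\,\cD(\mu)$.
\end{proposition}

\begin{lemma}[Entropy of the block sums]\label{lem:coarse}
For $t\ge2$, we have $H(\hat\mu_t|\hat\nu)\le CK^4(\log N)(1+Ne^{-2\lambda t})$.
\end{lemma}

\begin{proposition}[Central limit theorem in total variation]\label{prop:CLT}
Let $K\le(\log N)^8$. Let $\mu$ be an SR law with full support on $\{0,1\}^N$, under which the covariance matrix $\Sigma$ of $\bn$ satisfies $\Sigma\succeq N(\log N)^{-20}\,\mathrm{Id}$. Let $U$ be independent of $\bn$ and uniform on $[-\frac12,\frac12]^K$. Then the total variation distance between the law of $\bn+U$ and $\cN(\E\bn,\Sigma)$ tends to $0$ as $N\to\infty$, uniformly in $\mu$.
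\end{proposition}

\begin{lemma}[The computation of $J$]\label{lem:J}
Equation \eqref{eq:g} has a unique bounded solution, and $c\le J\le C$. Let $b_k=\sum_{x\in B_k}\varphi(x)$. If $K\to\infty$, then $b^\top\Sigma_\infty^{-1}b/N=J+o(1)$, uniformly in $(p,q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We say that $t$ is in the window if $s=t-\frac{\log N}{2\pi^2}$ lies in a fixed bounded set. Constants may depend on this set. In the window, $\sqrt Ne^{-\lambda t}=e^{-\pi^2s}+o(1)$.

\emph{Step 1: the entropy is polylogarithmic.} Take $K=\lceil(\log N)^2\rceil$. By \eqref{eq:chain}, Proposition \ref{prop:LSI} and Lemma \ref{lem:coarse}, for large $N$ and $t\ge2$,
\[
\cD(\mu_t)\ge3\lambda H(\mu_t|\nu)-C(\log N)^9(1+Ne^{-2\lambda t}).
\]
Insert this in Lemma \ref{lem:production}. Since $H(\mu_2|\nu)\le\max\log(1/\nu)\le CN\log N$, Gr\"onwall's lemma gives $H(\mu_t|\nu)\le C(\log N)^9$ in the window. Integrating Lemma \ref{lem:production} once more, we see that every interval of length $1/\log N$ in the window contains a time $t$ with
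\begin{equation}\label{eq:good}
\cD(\mu_t)\le C(\log N)^{10}.
\end{equation}
The left side of \eqref{eq:main} is nonincreasing in $t$, and its main term on the right is uniformly continuous in $s$. So it is enough to prove \eqref{eq:main} at times that satisfy \eqref{eq:good}.

\emph{Step 2: reduction to the block sums.} From now on $K=\lceil(\log N)^7\rceil$. By Proposition \ref{prop:LSI}, both $H(\mu_t|\tilde\mu_t)$ and $H(\mu_\infty|\tilde\mu_\infty)$ are $O((\log N)^{-2})$. The laws $\tilde\mu_t$ and $\tilde\mu_\infty$ agree conditionally on $\bn$. By Pinsker's inequality,
\[
\dtv(\mu_t,\mu_\infty)=\dtv(\tilde\mu_t,\tilde\mu_\infty)+o(1)=\dtv(\hat\mu_t,\hat\mu_\infty)+o(1).
\]

\emph{Step 3: comparison of two Gaussian laws.} By Lemma \ref{lem:cov} and \eqref{eq:heat}, the entries of $\Sigma_t-\Sigma_\infty$ are $O(N^{3/4})$. By \eqref{eq:Sigma}, the Hilbert--Schmidt norm of $\Sigma_\infty^{-1/2}(\Sigma_t-\Sigma_\infty)\Sigma_\infty^{-1/2}$ is therefore $O(K^3N^{-1/4})$. So Proposition \ref{prop:CLT} applies to both $\mu_t$ and $\mu_\infty$, and replacing $\Sigma_t$ by $\Sigma_\infty$ changes the Gaussian law by $o(1)$ in total variation. Adding $U$ does not change the distance between laws on $\Z^K$. Hence
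\[
\dtv(\hat\mu_t,\hat\mu_\infty)=\cG\big(\|\Sigma_\infty^{-1/2}b'\|\big)+o(1),\qquad\text{where }b'_k=\sum_{x\in B_k}D_t(x).
\]
By \eqref{eq:heat}, \eqref{eq:Sigma} and Lemma \ref{lem:J},
\[
\|\Sigma_\infty^{-1/2}b'\|=e^{-\lambda t}|\alpha(\eta)|\,\|\Sigma_\infty^{-1/2}b\|+O(Ke^{-t})=|\alpha(\eta)|\sqrt Je^{-\pi^2s}+o(1).
\]
This proves \eqref{eq:main}. The maximum of $|\alpha|$ is reached at $\zero$ or $\one$. Since $\varphi$ is symmetric about the middle of the segment, this maximum is $\frac4\pi\max\{\frac{p+q}2,1-\frac{p+q}2\}+o(1)$. The last two claims of the theorem follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
For $p\le1/2$, use \eqref{eq:tran}. For $p>1/2$, we have $1/2\le p+q\le1$, so Theorem \ref{thm:main} gives the claim for $N\ge N_0(\epsilon)$. For smaller $N$, the bound $d(t)\le\sum_xz_t(x)$ is uniform in $(p,q)$.
\end{proof}

It remains to prove the five statements. The first is Yau's inequality \cite{Yau}, in the form used in \cite{JM,GJMM,BD}. We bound its error term directly by the two-point function.

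\begin{proof}[Proof of Lemma \ref{lem:production}]
Let $f_t=\mu_t/\nu$. We have $\frac d{dt}H(\mu_t|\nu)=\mu_t(L\log f_t)$. The inequality $x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2$ bounds this by $-\cD(\mu_t)+\mu_t(\nu L/\nu)$.

Put $\omega_x=(\xi(x)-m(x))/v(x)$. For an edge $\{x,y\}$,
\[
\frac{\nu(\xi^{x\sw y})}{\nu(\xi)}-1=(m(y)-m(x))(\omega_x-\omega_y)-(m(y)-m(x))^2\omega_x\omega_y.
\]
The reservoirs contribute $N^2(p-m(1))\omega_1+N^2(q-m(N))\omega_N$ to $\nu L/\nu$. The linear terms cancel because $m$ is affine. Thus
\[
\mu_t\Big(\frac{\nu L}\nu\Big)=-\frac{N^2(p-q)^2}{(N+1)^2}\sum_{x=1}^{N-1}\frac{\Gamma_t(x,x+1)+D_t(x)D_t(x+1)}{v(x)v(x+1)}.
\]
We have $v\ge c\varphi$, and $\varphi(x+1)/\varphi(x)\in[\frac12,2]$. By Lemma \ref{lem:cov} and \eqref{eq:heat}, the $x$-th summand is at most $C/(N\varphi(x))+Ce^{-2\lambda t}$ in absolute value. This proves the first claim. For $\mu_\infty$ the same computation applies, with $D_\infty=0$ and a vanishing time derivative.
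\end{proof}

For the next proof we use two known inequalities. The first is the entropy contraction of Cryan, Guo and Mousa \cite{CGM}. Let $\xi$ be a random set of fixed size $j\ge1$ whose law is strongly log-concave, as every SR law of fixed size is. Let $\zeta$ be $\xi$ with a uniformly chosen element removed. Then $\Ent(\E[f(\xi)|\zeta])\le(1-\frac1j)\Ent(f(\xi))$ for $f\ge0$, or equivalently
\begin{equation}\label{eq:CGM}
\Ent(f(\xi))\le j\,\E\big[\Ent(f(\xi)\,|\,\zeta)\big].
\end{equation}
The second \cite[Appendix]{DSC} states that any law whose atoms all have mass at least $\theta$ satisfies
\begin{equation}\label{eq:DSC}
\Ent(h^2)\le C\log(2/\theta)\Var(h).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:LSI}]
We have $H(\mu|\tilde\mu)=\nu(\Ent_{\nu(\cdot|\bn)}f)$, and $\nu(\cdot|\bn)$ is a product over the blocks. Let $\nu'$ be the law $\nu$ on one block, of length $\ell\le2N/K$, conditioned to have $j$ particles. By subadditivity of entropy, it is enough to prove that for every function $h$,
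\begin{equation}\label{eq:blockLSI}
\Ent_{\nu'}(h^2)\le C\ell^2(\log N)^2\,\mathcal E,\qquad\text{where }
\mathcal E=\sum_{i=1}^{\ell-1}\sum_\xi\nu'(\xi)\big(h(\xi^{i\sw i+1})-h(\xi)\big)^2
\end{equation}
and the sites of the block are numbered $1,\dots,\ell$. By exchanging particles and holes, we may assume $1\le j\le\ell/2$. By reflection, we may assume that $m$ is nondecreasing.

Identify configurations with sets. Then $\nu'(\xi)\propto\prod_{i\in\xi}w_i$, where $w_i=m(i)/(1-m(i))$ is nondecreasing. The function $m$ is affine, and it takes values in $[0,1]$ on $\{0,\dots,\ell+1\}$. With $w_*=m(\ell)/(1-m(1))$, this implies
\[
\frac i\ell\,w_*\le w_i\le\frac\ell{\ell+1-i}\,w_*.
\]
Hence $\sum_iw_i\le w_*\ell(1+\log\ell)$. Also, $W(\zeta):=\sum_{i\notin\zeta}w_i\ge w_*\ell/8$ whenever $|\zeta|\le\ell/2$.

Apply \eqref{eq:CGM} to $\nu'$, which is SR. Given $\zeta$, the removed particle is at $x\notin\zeta$ with probability $w_x/W(\zeta)\ge\ell^{-3}$. Moreover, $j\,\P(\zeta)\,w_x/W(\zeta)=\nu'(\zeta\cup\{x\})$. By \eqref{eq:DSC},
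\begin{align*}
\Ent_{\nu'}(h^2)&\le C\log N\sum_\zeta\sum_{\substack{x<y\\x,y\notin\zeta}}\nu'(\zeta\cup\{x\})\frac{w_y}{W(\zeta)}\big(h(\zeta\cup\{y\})-h(\zeta\cup\{x\})\big)^2\\
&\le C\log N\sum_{x<y}\frac{w_y}{w_*\ell}\sum_{\xi:\,x\in\xi,\,y\notin\xi}\nu'(\xi)\big(h(\xi^{x\sw y})-h(\xi)\big)^2.
\end{align*}

We bound the inner sum with the standard path from $\xi$ to $\xi^{x\sw y}$. Exchange across the edges $\{x,x+1\},\dots,\{y-1,y\}$, and then across $\{y-2,y-1\},\dots,\{x,x+1\}$. Each step either does nothing or moves a particle to the right, so $\nu'$ does not decrease along the path. The path has fewer than $2\ell$ steps and uses each edge at most twice. The configuration at each step is the image of $\xi$ under a fixed permutation. By the Cauchy--Schwarz inequality, the inner sum is at most $4\ell\mathcal E$. Since $\sum_{x<y}w_y/(w_*\ell)\le\ell(1+\log\ell)$, we obtain \eqref{eq:blockLSI}.
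\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coarse}]
Fix a block $B_k$, of length $\ell$, and let $M_k=\sum_{x\in B_k}m(x)$. We claim that for $0\le j\le\ell$,
\begin{equation}\label{eq:tail}
-\log\nu(\bn_k=j)\le\log(N+1)+\frac{CK^4\log N}N(j-M_k)^2.
\end{equation}
By symmetry, suppose $j\ge M_k$. Let $\nu'$ be the product measure on $B_k$ with marginals $m+\theta(1-m)$, where $\theta=(j-M_k)/(\ell-M_k)\le(j-M_k)/V_k$. Under $\nu'$ the mean of $\bn_k$ is $j$. Bounding entropy by $\chi^2$-divergence at each site gives $H(\nu'|\nu)\le\theta^2\sum_x1/v(x)$. By \eqref{eq:Sigma}, this is at most the last term of \eqref{eq:tail}.

If $j=\ell$, then $H(\nu'|\nu)=-\log\nu(\bn_k=j)$ and the claim holds. Otherwise, tilt $\nu$ by $e^{r\bn_k}$ into a product measure $\nu_r$ under which the mean of $\bn_k$ is $j$. For a sum of independent Bernoulli variables, an integer mean is a mode \cite{Darroch}. So $\nu_r(\bn_k=j)\ge1/(N+1)$. By the variational formula for entropy,
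\[
\log\frac{\nu_r(\bn_k=j)}{\nu(\bn_k=j)}=rj-\log\nu(e^{r\bn_k})\le H(\nu'|\nu),
\]
and \eqref{eq:tail} follows.

Finally, $H(\hat\mu_t|\hat\nu)\le\mu_t(-\log\hat\nu(\bn))$, and $\hat\nu$ is a product measure. Negative correlation and \eqref{eq:heat} give $\sum_k\mu_t((\bn_k-M_k)^2)\le N+CN^2e^{-2\lambda t}$. Summing \eqref{eq:tail} over the blocks completes the proof.
\end{proof}

Weak central limit theorems for SR measures were derived from zero-free regions in \cite{GLP,MS}. We need total variation and a growing dimension. We first add noise to $\bn$, and then remove it by monotonicity.

\begin{proof}[Proof of Proposition \ref{prop:CLT}]
\emph{Step 1: the Laplace transform.} By Lemma \ref{lem:SR}(b), the function $\Lambda(w)=\log\E e^{w\cdot(\bn-\E\bn)}$ is analytic on the complex polydisc $\|w\|_\infty<1$. There, $\operatorname{Re}\Lambda\le N$. By Carath\'eodory's inequality on each complex line through $0$, its homogeneous part of degree $i$ is bounded by $2N\|w\|_\infty^i$.

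Let $\sigma^2=N^{0.9}$. Let $\zeta$ be independent of $\bn$, with independent coordinates, each the difference of two independent Poisson variables of mean $\sigma^2/2$. Put $X=\bn+\zeta$ and $\Sigma'=\Sigma+\sigma^2\mathrm{Id}$. Negative correlation gives $\operatorname{tr}\Sigma\le N$, so $\Sigma'\preceq2N\,\mathrm{Id}$. The centered log-Laplace transform of $X$ is
\[
\Lambda_X(w)=\Lambda(w)+\sigma^2\sum_k(\cosh w_k-1)=\tfrac12w^\top\Sigma'w+O(N\|w\|_\infty^3),\qquad\|w\|_\infty\le\tfrac12.
\]

\emph{Step 2: a local limit theorem for $X$.} Let $n\in\Z^K$ be such that $y=n-\E\bn$ satisfies $\|y\|\le N^{0.55}$. Put $h=\Sigma'^{-1}y$, so that $\|h\|\le N^{-0.44}$. By Fourier inversion,
\[
\P(X=n)=\frac1{(2\pi)^K}\int_{[-\pi,\pi]^K}\E\big[e^{(h+iw)\cdot(X-\E X)}\big]e^{-(h+iw)\cdot y}\,dw.
\]
For $\|w\|\le N^{-0.4}$, the integrand equals $\exp(-\frac12y^\top\Sigma'^{-1}y-\frac12w^\top\Sigma'w+O(N^{-0.2}))$. This ball carries mass $1-o(1)$ under $\cN(0,\Sigma'^{-1})$. For $\|w\|>N^{-0.4}$, the modulus of the integrand is at most
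\[
\exp\Big(\Lambda_X(h)-h\cdot y-\sigma^2\sum_k(1-\cos w_k)\Big)\le\exp\big(-\tfrac12y^\top\Sigma'^{-1}y+o(1)-cN^{0.1}\big).
\]
This part is negligible, because $\det(2\pi\Sigma')\le(4\pi N)^K=\exp(N^{o(1)})$. Therefore $\P(X=n)=(1+o(1))\gamma(n)$, where $\gamma$ is the density of $\cN(\E\bn,\Sigma')$.

On the unit cube around such a point $n$, the density $\gamma$ varies by a factor $1+o(1)$. These cubes have total $\gamma$-mass $1-o(1)$. So the law of $X+U$ is within $o(1)$ of $\cN(\E\bn,\Sigma')$ in total variation. It is also within $o(1)$ of $\cN(\E\bn,\Sigma)$, since $\sigma^2\Sigma^{-1}$ has Hilbert--Schmidt norm $o(1)$.

\emph{Step 3: removing the noise.} Let $r=\lceil N^{0.47}\rceil$. By Chebyshev's inequality, $\|\zeta\|_\infty\le r$ with probability $1-o(1)$. Condition $\zeta$ on this event and put $\zeta_\pm=\zeta\pm r\one$, so that $\zeta_-\le0\le\zeta_+$ coordinatewise. We have $\|\Sigma^{-1/2}r\one\|=o(1)$. So by Step 2, the laws of both $\bn+\zeta_++U$ and $\bn+\zeta_-+U$ are within $o(1)$ of $\cN(\E\bn,\Sigma)$. It now suffices to show that
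\begin{equation}\label{eq:unsmooth}
\dtv(\bn+\zeta_+,\bn)\le\dtv(\bn+\zeta_+,\bn+\zeta_-),
\end{equation}
where we write variables for their laws.

The support of $\hat\mu$ is the box $\prod_k\{0,\dots,|B_k|\}$. Run the exclusion process inside each block for an infinite time. This turns $\mu$ into the SR law $\xi\mapsto\hat\mu(\bn(\xi))/\prod_k\binom{|B_k|}{\bn_k(\xi)}$. Let $(e_k)$ be the standard basis. Proposition \ref{prop:BBL}(ii) for this law, and the log-concavity of binomial coefficients, give
\[
\hat\mu(n+e_k+e_l)\,\hat\mu(n)\le\hat\mu(n+e_k)\,\hat\mu(n+e_l)\qquad\text{for all }k,l,\text{ including }k=l.
\]
Thus $\hat\mu(n-e_k)/\hat\mu(n)$ is nondecreasing in $n$ on the box. By taking products, so is $\hat\mu(n-u)/\hat\mu(n)$ for each $u\in\Z_{\ge0}^K$. By averaging over $u$, so is $\P(\bn+\zeta_+=n)/\hat\mu(n)$. Hence
\[
B=\{n\in\Z_{\ge0}^K:\ \hat\mu(n)=0\text{ or }\P(\bn+\zeta_+=n)>\hat\mu(n)\}
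\]
is an increasing subset of $\Z^K$. The left side of \eqref{eq:unsmooth} equals $\P(\bn+\zeta_+\in B)-\P(\bn\in B)$, and $\P(\bn\in B)\ge\P(\bn+\zeta_-\in B)$. This proves \eqref{eq:unsmooth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:J}]
We have $\int_0^1G(u,u')\,du'=u(1-u)/2$. By \eqref{eq:chi}, the operator $(p-q)^2\chi^{-1}G$ has norm at most $1/2$ on $L^\infty$, and $\sin(\pi u)/\chi(u)\le C$. So \eqref{eq:g} has a unique bounded solution, given by a Neumann series with nonnegative terms. It satisfies $4\sin(\pi u)\le g(u)\le C$, whence $2\le J\le C$. By \eqref{eq:g}, $\chi g$ is $C$-Lipschitz. Thus the functions $g$ are equicontinuous on compact subsets of $(0,1)$ as $(p,q)$ varies.

For bounded $\gamma$, define
\[
Q(\gamma)=\int_0^1\chi\gamma^2-(p-q)^2\iint G(u,u')\gamma(u)\gamma(u')\,du\,du'.
\]
The same bound on $G$ gives $\frac12\int\chi\gamma^2\le Q(\gamma)\le\frac32\int\chi\gamma^2$. By \eqref{eq:g},
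\[
2\int_0^1\gamma(u)\sin(\pi u)\,du-Q(\gamma)=J-Q(\gamma-g).
\]
Identify $\gamma\in\R^K$ with the step function equal to $\gamma_k$ on $(\frac{x-1}N,\frac xN]$ for $x\in B_k$. For such functions, \eqref{eq:chi} gives $\int\gamma^2\le CKQ(\gamma)$. The functions $\chi$, $G$ and $\sin$ are Lipschitz, so by Lemma \ref{lem:cov},
\[
\frac1N\big(2\gamma\cdot b-\gamma^\top\Sigma_\infty\gamma\big)=J-Q(\gamma-g)+O\Big(\frac{1+KQ(\gamma)}N\Big).
\]
Take the supremum over $\gamma\in\R^K$. The left side becomes $b^\top\Sigma_\infty^{-1}b/N$, and the right side becomes $J-\inf_\gamma Q(\gamma-g)+O(K/N)$. The infimum tends to $0$ uniformly, because the functions $g$ are uniformly bounded and locally equicontinuous.
\end{proof}

\section{Networks without cutoff}\label{sec:example}
The example consists of two trees joined by a weak edge. The root of the first tree remembers the initial condition for a long time, and passes a few particles to the second. The second tree is almost empty, so these particles remain visible until they reach its leaves.

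\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n=\lceil e^{Mk}\rceil$. Take the following two binary trees.
\begin{itemize}
\item The tree $T'$ has depth $n$. Edges between depths $j-1$ and $j$ have conductance $j$. Each leaf has a reservoir of rate $2(n+1)$ and density $1/2$.
\item The tree $T$ has depth $k$ and unit conductances. Each leaf has a reservoir of rate $2$ and density $4^{-k}$ (or $0$).
\end{itemize}
Join their roots $o'$ and $o$ by an edge of conductance $1/k$, which we call the link. Let $y'_t$ and $y_t$ be the survival probabilities in $T'$ and $T$, each taken alone. All limits are as $k\to\infty$.

\emph{The tree $T$.} The function $h=2^{-j/2}$ of the depth $j$ satisfies $\Delta h\le-h/6$. So the smallest eigenvalue of $-\Delta$ on $T$ is at least $1/6$. The depth of the walk increases at rate $2$. Hence
\begin{equation}\label{eq:T}
\sum_{x\in T}y_t(x)\le2^{k+1}e^{-t/6}=o(1)\quad\text{for }t\ge5k,\qquad y_{k/3}(o)\to1.
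\end{equation}

\emph{The tree $T'$.} The depth $X_t$ of the walk goes from $j$ to $j+1$ at rate $2(j+1)$, and to $j-1$ at rate $j$. The walk is killed when $X_t$ reaches $n+1$. The function $h=2^{-j}$ satisfies $\Delta h\le-h$, so the smallest eigenvalue on $T'$ is at least $1$. Adding the link increases the quadratic form of $-\Delta$. Thus $\lambda\ge1/6$ for the whole network.

The process $e^{-t}(X_t+2)$, stopped at $n+1$, is a martingale. With $r=ne^{-t}$, the function
\[
u_t(j)=\frac r{2+r}\Big(\frac{1+r}{2+r}\Big)^j
\]
solves the backward equation of the chain without killing, and $u_0\ge1/(3e)$ on $\{0,\dots,n\}$. By the maximum principle, $y'_t\le3e\,u_t$. For $r\le1$ we have $\sum_j2^ju_t(j)^2\le r^2\sum_j(8/9)^j$. These facts give
\begin{equation}\label{eq:Tprime}
y'_t(o')\ge1-\frac{2e^t}n,\qquad\|y'_t\|\le Cne^{-t}\quad\text{for }t\ge\log n.
\end{equation}

\emph{The mixing time is large.} The link does not ring before time $Mk$ with probability $e^{-M}$. By \eqref{eq:mean} and \eqref{eq:Tprime},
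\[
\|z_{(M-1)k}\|\ge e^{k/12}z_{(M-1/2)k}(o')\ge e^{k/12}e^{-M}(1-o(1))\to\infty.
\]
By the lower bound in \eqref{eq:network}, which holds for all densities, $\tmix\ge(M-1)k$ for large $k$.

\emph{The distance is bounded away from $1$ at time $t_1=(M+\frac1{12})k$.} With probability at least $e^{-M-1}$, the link does not ring before $t_1$. Given this event, the two trees evolve independently. Each is then within $o(1)$ of its own invariant law, from any initial configuration. For $T$ this follows from \eqref{eq:mean} and \eqref{eq:T}. For $T'$ it follows from Theorem \ref{thm:network} and \eqref{eq:Tprime}. So any two of the laws $\mu^\eta_{t_1}$ share mass at least $e^{-M-1}-o(1)$, and $d(t_1)\le1-e^{-M-1}+o(1)$.

\emph{The distance is bounded away from $0$ at time $t_2=(M+\frac16)k$.} Let $W$ be the number of particles in $T$ at time $t_2$. Keep only the walks from $T$ for which the link rings exactly once, at a time $s$ when the walk is at $o$. By symmetry of the heat kernel on $T$, and by \eqref{eq:T} and \eqref{eq:Tprime},
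\[
\E_\one W-\E_\zero W=\sum_{x\in T}z_{t_2}(x)\ge\frac{e^{-t_2/k}}k\int_{k/4}^{k/3}y_s(o)\,y'_{t_2-s}(o')\,ds\ge\frac{e^{-M-1}}{12}-o(1).
\]
A particle counted by $W$ has crossed the link, or is an initial particle that stayed in $T$, or was created in $T$. So, from any initial configuration,
\[
\E W\le\frac{t_2}k+\sum_{x\in T}y_{t_2}(x)+4^{-k}|T|\le M+2
\]
for large $k$. By negative correlation, $\E W^2\le\E W+(\E W)^2\le(M+3)^2$. By the Cauchy--Schwarz inequality,
\[
(\E_\one W-\E_\zero W)^2\le2\,\dtv(\mu^\one_{t_2},\mu^\zero_{t_2})\,\big(\E_\one W^2+\E_\zero W^2\big).
\]
Hence $d(t_2)$ is bounded away from $0$. Since $t_2/t_1$ is a constant greater than $1$, there is no cutoff.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} A. Al Ahmadieh and C. Vinzant. Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials. \emph{J. Algebra}, 638, 2024.
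\bibitem{BD} T. Bodineau and B. Dagallier. Large deviations for out of equilibrium correlations in the symmetric simple exclusion process. arXiv:2212.11561.
\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.}, 22, 2009.
\bibitem{Chen21} J. P. Chen. The cutoff profile for exclusion processes in any dimension. arXiv:2106.03685.
\bibitem{Chen26} J. P. Chen. Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori. arXiv:2609.10304.
\bibitem{CJM} J. P. Chen, M. Jara, and R. Marinho. Cutoffs for exclusion processes on graphs with open boundaries. arXiv:2011.08718.
\bibitem{CGM} M. Cryan, H. Guo, and G. Mousa. Modified log-Sobolev inequalities for strongly log-concave distributions. \emph{Ann. Probab.}, 49, 2021.
\bibitem{Darroch} J. N. Darroch. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 35, 1964.
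\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.}, 6, 1996.
\bibitem{EM} A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory}, 68, 2022.
\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23, 2013.
\bibitem{GNS} N. Gantert, E. Nestoridi, and D. Schmid. Mixing times for the simple exclusion process with open boundaries. \emph{Ann. Appl. Probab.}, 33, 2023.
\bibitem{GLP} S. Ghosh, T. M. Liggett, and R. Pemantle. Multivariate CLT follows from strong Rayleigh property. arXiv:1607.03036.
\bibitem{GJMM} P. Gon\c calves, M. Jara, R. Marinho, and O. Menezes. Sharp convergence to equilibrium for the SSEP with reservoirs. arXiv:2110.06353.
\bibitem{HKS} J. Hermon, G. Kozma, and J. Salez. Universality of cutoff for the exclusion process. arXiv:2609.31187.
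\bibitem{JM} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.
\bibitem{Lacoin} H. Lacoin. The cutoff profile for the simple exclusion process on the circle. \emph{Ann. Probab.}, 44, 2016.
\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.
\bibitem{MS} M. Michelen and J. Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
\bibitem{Salez} J. Salez. Universality of cutoff for exclusion with reservoirs. \emph{Ann. Probab.}, 51, 2023.
\bibitem{SS} L. J. Schulman and A. Sinclair. Mixing times and spectra of non-equilibrium symmetric exclusion processes on general graphs. arXiv:2607.22991.
\bibitem{Spohn} H. Spohn. Long range correlations for stochastic lattice gases in a non-equilibrium steady state. \emph{J. Phys. A}, 16, 1983.
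\bibitem{Tran} H.-Q. Tran. Cutoff for the non reversible SSEP with reservoirs. arXiv:2211.14687.
\bibitem{Wagner} D. G. Wagner. Multivariate stable polynomials: theory and applications. \emph{Bull. Amer. Math. Soc.}, 48, 2011.
\bibitem{Yau} H.-T. Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.}, 22, 1991.
\end{thebibliography}

\end{document}
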